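\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=2pt,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sca}[1]{\langle #1\rangle}

\title{Isothermic s-embeddings and S-isothermic nets\\ via the Lorentz cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affolter, Dellinger, Müller, Polly and Smeenk linked s-embeddings to discrete isothermic surfaces by a two-to-one correspondence between isothermic congruences and S-isothermic nets in Lorentz space. We give a short proof of this theorem. One direction is a plane section. The other is a closed formula, consisting of one cross product, for both congruences of a given net. The proof uses only vector algebra in $\R^{2,1}$ and one reflection of a Euclidean plane. We also derive the planar form of the theorem: an s-embedding lifts to an S-isothermic net if and only if its incircles are those of a second incircular net, formed by the other common tangents.
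\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is an elementary proof of a theorem that connects a class of discrete surfaces with a class of embeddings from the theory of the Ising model. We first describe the two classes.

In discrete differential geometry, \emph{S-isothermic nets} are a discretization of isothermic surfaces by touching spheres and circles orthogonal to them. They go back to Bobenko and Pinkall \cite{bp}, and they underlie the construction of discrete minimal surfaces by Bobenko, Hoffmann and Springborn \cite{bhs}. Their spacelike counterparts in Lorentz space $\R^{2,1}$ are studied in \cite{one,bhsm}.

In statistical mechanics, Chelkak's \emph{s-embeddings} \cite{chelkak} represent a planar Ising model as a tiling by quadrilaterals with incircles. Such a tiling has a natural lift to $\R^{2,1}$, and the work of Chelkak, Laslier and Russkikh \cite{clr} relates lifts of this kind to maximal surfaces in the scaling limit.

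Affolter, Dellinger, Müller, Polly and Smeenk \cite{one} interpreted the lift as a congruence of touching spheres. They singled out the \emph{isothermic congruences} and proved that these correspond two-to-one to S-isothermic nets \cite[Theorem~2.12]{one}. The sequel \cite{two} builds discrete maximal surfaces on this result. We know of no proof other than the one in \cite[Sections~9 and~10]{one}. It obtains the circles from the touching coins lemma of \cite{bhs} and compares them with the null-spheres in the projective model of Möbius geometry. For the converse, it chooses an isotropic line in one face, propagates the choice through the lattice, and checks that the propagation closes up. The second congruence is identified by Miquel dynamics, which is constructed in Lie geometry.

The proof below needs none of these steps. We write down the apices of both congruences at once, in Equation~\eqref{eq:apex}, so there is no choice to propagate. The formula is well defined because the two tangents from a point to a circle are mirror images. It solves the problem because $v\pm n\times v$ is an eigenvector of $n\times{}$.

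Several ingredients are due to others. The description of the circles as plane sections of the null-spheres is stated in \cite[Section~2]{one}, and here we use it as the proof of one direction. The two candidate apices on the axis of a circle, and the alternation of the two rulings of a sphere, appear in \cite[Section~10]{one}. Our sign $\chi$ is the labelling of horizontal and vertical edges used for dualization in \cite{bhs}. Replacing an oriented circle by the apex of a light cone through it is the classical idea of cyclography, see \cite{blpt}. The lift in Section~\ref{sec:planar} is that of \cite[Definition~2.2]{chelkak} and \cite[Section~7]{one}. Our contribution is Equation~\eqref{eq:apex} and the direct argument that it allows. We do not revisit the results of \cite{one} on Christoffel duals or Ising weights.

\subsection{Plan of the paper}

Section~\ref{sec:main} contains the definitions and statements. Section~\ref{sec:lorentz} collects three elementary facts about Lorentz space. The two directions of the correspondence are proved in Sections~\ref{sec:congruences} and~\ref{sec:nets}. Section~\ref{sec:planar}, on which the correspondence does not depend, translates it to s-embeddings.

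\section{Main results}\label{sec:main}

We equip $\R^{2,1}$ with $\sca{x,y}=x_1y_1+x_2y_2-x_3y_3$ and write $|x|^2=\sca{x,x}$. The line through two points $x,y$ is $x\vee y$. The following objects are those of \cite{one}.

An \emph{oriented timelike sphere} with center $m$ and signed radius $R\neq0$ is the set $|x-m|^2=R^2$ together with the unit normal $(x-m)/R$. Two such spheres \emph{touch} if they have a common point at which their normals agree. The \emph{null-sphere} with apex $a$ is the cone $|x-a|^2=0$. A spacelike plane is a Euclidean plane, and a \emph{spacelike circle} is a circle of positive radius in such a plane.

An isotropic line $L$ with direction $\ell$ cuts the plane $L+\ell^\perp$ into two halves. An \emph{orientation} of $L$ is a choice of one of them. If $L$ lies on an oriented timelike sphere, the normals along $L$ belong to $\ell^\perp$ and differ by multiples of $\ell$, so they all point into the same half. The sphere is \emph{in contact} with $L$ if this is the chosen half. A null-sphere is in contact with $L$ if its apex lies on $L$.

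Color the vertices of $\Z^2$ alternately black and white, so that each face has the form $f=(w,b,w',b')$ with $w,w'$ white and $b,b'$ black. We denote the center and the signed radius of a sphere placed at $w$ by $m(w)$ and $R(w)$.

\begin{definition}
A \emph{null congruence} $c$ assigns an oriented timelike sphere $c(w)$ to each white vertex, a null-sphere $c(b)$ to each black vertex, and an oriented isotropic line $c(f)$ to each face, such that $c(f)$ is in contact with the spheres at all four vertices of $f$. It is an \emph{isothermic congruence} if for each black vertex $b$ the centers of the four adjacent white spheres lie in a spacelike plane $\Pi(b)$.
\end{definition}

\begin{definition}
An \emph{S-isothermic net} $h$ assigns an oriented timelike sphere $h(w)$ to each white vertex, a spacelike circle $h(b)$ to each black vertex, and a point $h(f)$ to each face. For each face $f=(w,b,w',b')$, the spheres $h(w),h(w')$ are required to touch, and the circles $h(b),h(b')$ to meet both spheres orthogonally at $h(f)$.
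\end{definition}

As usual, the quadrilaterals of centers are taken to be \emph{non-degenerate}: no three of the four white centers around a black vertex are collinear. This convention is implicit in \cite{one}, see Remark~\ref{rem:degenerate}.

\begin{theorem}[{\cite[Theorem~2.12]{one}}]\label{th:main}
For every isothermic congruence there is exactly one S-isothermic net with the same white spheres. For every S-isothermic net there are exactly two isothermic congruences with the same white spheres.
\end{theorem}

The two congruences $c^+$ and $c^-$ are explicit. Let $\chi=\pm1$ be a checkerboard coloring of the \emph{faces} of $\Z^2$, and define the cross product by $\sca{x\times y,v}=\det(x,y,v)$. Let $t(f)$ be the point where the two white spheres of $f$ touch, $n(f)$ their common normal there, and $z(b)$ the center of the circle $h(b)$. Then the apex of $c^\pm(b)$ is
\begin{equation}\label{eq:apex}
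\boxed{\;a^\pm(b)=z(b)\pm\chi(f)\,n(f)\times\bigl(z(b)-t(f)\bigr),\;}
\end{equation}
where $f$ is any face incident to $b$.

\begin{remark}\label{rem:degenerate}
The proof in \cite{one} relies on non-degeneracy when it passes a circle through four contact points and when it lets consecutive lines alternate between rulings. Without any such assumption the statement is false. Suppose all white spheres touch at the origin with normal $e_1$. Then any spacelike circles tangent to $e_1$ at the origin complete them to an S-isothermic net. Likewise, any apices on one isotropic line through the origin orthogonal to $e_1$ complete them to an isothermic congruence.
\end{remark}

We now pass to the Euclidean plane $x_3=0$, following \cite[Section~4]{two}.

\begin{definition}
An \emph{incircular net} $u$ consists of a circle $u(w)$ with center $p(w)$ and signed radius $R(w)\ne0$ for each white vertex, a point $p(b)$ for each black vertex, and a line $u(f)$ with unit normal $\nu(f)$ for each face, subject to two conditions.
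\begin{enumerate}
\item For $f=(w,b,w',b')$ we have $p(w)\neq p(w')$, and $u(f)$ contains the points $p(b)$, $p(b')$, $p(w)+R(w)\nu(f)$ and $p(w')+R(w')\nu(f)$.
\item The lines of the two faces at an edge $(w,b)$ are the two tangents from $p(b)$ to $u(w)$. That is, the reflection in $p(w)\vee p(b)$ exchanges them and their normals.
\end{enumerate}
The net is an \emph{s-embedding} if the triangles $p(w)p(b)p(b')$, two for each face, are non-degenerate and do not overlap. The \emph{other tangent} at $f$ is the mirror image of $u(f)$, with its normal, in $p(w)\vee p(w')$. The net is \emph{isothermic} if its circles and its other tangents belong to a second incircular net, which need not be embedded.
\end{definition}

Every incircular net has a \emph{Lorentz lift} to a null congruence, which we recall in Section~\ref{sec:planar}. The planar form of the correspondence, as announced in the introduction of \cite{one}, reads as follows.

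\begin{theorem}\label{th:planar}
For an s-embedding $u$ with Lorentz lift $c$, the following are equivalent:
\begin{enumerate}
\item $u$ is isothermic;
\item $c$ is an isothermic congruence;
\item the white spheres of $c$ are those of an S-isothermic net.
\end{enumerate}
\end{theorem}

\section{Lorentz sphere geometry}\label{sec:lorentz}

\subsection{Isotropic lines}

\begin{lemma}\label{lem:cross}
Let $|n|^2=1$. For $v\in n^\perp$ we have $n\times(n\times v)=v$ and $|n\times v|^2=-|v|^2$. The eigenspaces of $v\mapsto n\times v$ for the eigenvalues $\pm1$ are the two isotropic directions in $n^\perp$.
\end{lemma}
\begin{proof}
Isometries of determinant $1$ preserve the cross product, so we may take $n=e_1$. Then $n\times(0,v_2,v_3)=(0,-v_3,-v_2)$.
\end{proof}

For a point $t$ and $\varepsilon=\pm1$ put
\[
L_\varepsilon(t,n)=t+\{v\mid n\times v=\varepsilon v\},
\]
oriented by the half-plane into which $n$ points. If a sphere has normal $n$ at $t$, then $|t+sv-m|^2=R^2+2sR\sca{n,v}+s^2|v|^2$. So the lines on the sphere through $t$ are exactly $L_+(t,n)$ and $L_-(t,n)$, and the sphere is in contact with both.

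\subsection{Touching spheres}

Let $S,S'$ be oriented timelike spheres with centers $m\ne m'$ and signed radii $R,R'$.

\begin{lemma}\label{lem:line}
If $S,S'$ are in contact with an oriented isotropic line $L$ and $m'-m$ is spacelike, then they touch at a point of $L$.
\end{lemma}
\begin{proof}
At $x\in L$ the two normals are unit vectors in $\ell^\perp$ on the same side of $L$. Hence their difference $(x-m)/R-(x-m')/R'$ is a multiple of $\ell$. Since $m'-m$ is not isotropic, $R\ne R'$. Moving $x$ by $s\ell$ adds $s(1/R-1/R')\ell$ to the difference, so it vanishes for some $x$.
\end{proof}

\begin{lemma}\label{lem:touch}
If $S,S'$ touch at $t$ with normal $n$, then $t+\R n=m\vee m'$, and $t$ is their only common point with parallel normals.
\end{lemma}
\begin{proof}
We have $t=m+Rn=m'+R'n$, so $m'-m=(R-R')n$. This gives the first claim and determines $n$ and $t$. A common point with opposite normals would give $|m'-m|^2=(R+R')^2$, which differs from $(R-R')^2$.
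\end{proof}

In particular $h(f)=t(f)$ in an S-isothermic net. Non-degeneracy enters through the following consequence:
\begin{equation}\label{eq:distinct}
t(f)\neq t(f')\quad\text{whenever $f$ and $f'$ share an edge $(w,b)$.}
\end{equation}
Indeed, otherwise the white centers of $f$ and $f'$ would all lie on $m(w)\vee t(f)$.

\section{Isothermic congruences}\label{sec:congruences}

The first half of Theorem~\ref{th:main} is contained in the next lemma.

\begin{lemma}\label{lem:section}
Let $c$ be an isothermic congruence. There is exactly one S-isothermic net $h$ with the same white spheres. It satisfies $h(b)=c(b)\cap\Pi(b)$ and $h(f)\in c(f)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:line}, the white spheres of a face $f$ touch at a point $t(f)\in c(f)$. Let $b$ be a black vertex of $f$. By Lemma~\ref{lem:touch}, the line $t(f)+\R n(f)$ lies in $\Pi(b)$. Hence $t(f)\in c(b)\cap\Pi(b)$.

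Let $a$ be the apex of $c(b)$ and $z$ its orthogonal projection to $\Pi(b)$. Then
\begin{equation}\label{eq:section}
c(b)\cap\Pi(b)=\{x\in\Pi(b)\mid |x-z|^2=-|a-z|^2\}.
\end{equation}
This set has at least two points by \eqref{eq:distinct}, so it is a circle with center $z$. The normal $n(f)$ is orthogonal to $t(f)-a$, because both points lie on $c(f)$. It is orthogonal to $a-z$, because it is parallel to $\Pi(b)$. So it is orthogonal to the radius $t(f)-z$, and thus tangent to the circle. This says that the circle meets both spheres orthogonally at $t(f)$, and $h$ is an S-isothermic net.

The white spheres determine all $t(f)$ and $n(f)$, and a circle is determined by two of its points and the tangent at one of them. Hence $h$ is unique.
\end{proof}

\section{S-isothermic nets}\label{sec:nets}

Let $h$ be an S-isothermic net. Let $\Pi(b)$ be the plane of the circle $h(b)$ and $r(b)$ its radius. If $f$ is incident to $b$, the line $t(f)+\R n(f)$ is tangent to $h(b)$. Therefore the four white centers around $b$ lie in the spacelike plane $\Pi(b)$.

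\begin{lemma}\label{lem:flip}
The vector $N(b)=\chi(f)\,n(f)\times(z(b)-t(f))$ is the same for all four faces $f$ incident to $b$. It is orthogonal to $\Pi(b)$, and $|N(b)|^2=-r(b)^2$.
\end{lemma}
\begin{proof}
Let $f,f'$ share the edge $(w,b)$. By \eqref{eq:distinct}, $t(f)$ and $t(f')$ are the points of contact of the two tangents from $m(w)$ to $h(b)$. So the reflection of $\Pi(b)$ in $m(w)\vee z(b)$ exchanges them. It then also exchanges $n(f)=(t(f)-m(w))/R(w)$ with $n(f')$. The cross product of two vectors parallel to $\Pi(b)$ is their signed area times a fixed normal vector, and a reflection reverses signed areas. Since $\chi(f')=-\chi(f)$, the two signs cancel. The length is given by Lemma~\ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:section}, only the second statement remains. Let $c^\pm(w)=h(w)$, let $c^\pm(b)$ be the null-sphere with apex $a^\pm(b)=z(b)\pm N(b)$, and let
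\[
c^\pm(f)=L_{\pm\chi(f)}\bigl(t(f),n(f)\bigr).
\]
This line is in contact with both white spheres of $f$. For either black vertex $b$ of $f$, write $v=z(b)-t(f)$, $n=n(f)$ and $\varepsilon=\pm\chi(f)$. Then $v\in n^\perp$, and by Lemmas~\ref{lem:flip} and~\ref{lem:cross},
\[
a^\pm(b)-t(f)=v+\varepsilon\,n\times v,\qquad
n\times(v+\varepsilon\,n\times v)=\varepsilon\,(v+\varepsilon\,n\times v).
\]
Thus $a^\pm(b)\in c^\pm(f)$. So $c^+$ and $c^-$ are isothermic congruences, and they differ in every face.

Now let $c$ be any isothermic congruence with these white spheres. By Lemma~\ref{lem:section} and Equation~\eqref{eq:section}, the apex $a$ of $c(b)$ satisfies $a-z(b)\perp\Pi(b)$ and $|a-z(b)|^2=-r(b)^2$. Hence $a=a^{\sigma(b)}(b)$ for a sign $\sigma(b)$. For $f$ incident to $b$, the line $c(f)$ joins $t(f)$ to $a$, and its orientation is fixed by the white spheres. So $c(f)=c^{\sigma(b)}(f)$. It follows that $\sigma$ agrees at the two black vertices of each face. Thus $\sigma$ is constant, and $c$ is $c^+$ or $c^-$.
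\end{proof}

\begin{remark}
Lemma~\ref{lem:flip} says that the tangent vectors $\chi(f)n(f)$ define an orientation of each circle. The two congruences correspond to this orientation and its opposite. The proof uses only that $\Z^2$ is connected and that its faces have a checkerboard coloring. Simple connectivity plays no role.
\end{remark}

\section{Incircular nets and s-embeddings}\label{sec:planar}

\subsection{Lorentz lift}

Let $u$ be an incircular net, let $J$ be the rotation of the plane by $\pi/2$, and put $d(f)=\chi(f)J\nu(f)$. This is a unit vector along $u(f)$. Reflections anticommute with $J$, and $\chi$ alternates. So if $f,f'$ share the edge $(w,b)$, the reflection in $p(w)\vee p(b)$ exchanges $d(f)$ and $d(f')$. Hence $\sca{d(f),p(b)-p(w)}$ is the same for both faces, and these numbers define a discrete one-form on the edges. It is closed around each face. Therefore there is a function $H$ on $\Z^2$, unique up to a constant, with
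\begin{equation}\label{eq:height}
H(v')-H(v)=\sca{d(f),p(v')-p(v)}\qquad\text{for all vertices $v,v'$ of $f$.}
\end{equation}

Let $c(w)$ be the sphere with center $m(w)=(p(w),H(w))$ and signed radius $R(w)$. Let $c(b)$ be the null-sphere with apex $a(b)=(p(b),H(b))$. By \eqref{eq:height}, the two apices of a face $f$ lie on an isotropic line $c(f)$ above $u(f)$ with direction $(d(f),1)$. For each white vertex $w$ of $f$, this line also contains the point $m(w)+R(w)(\nu(f),0)$. There $c(w)$ has the normal $(\nu(f),0)$, which is orthogonal to the line. Orienting $c(f)$ by this normal gives a null congruence $c$, the \emph{Lorentz lift} of $u$. Replacing $\chi$ by $-\chi$ reflects it in a horizontal plane.

\subsection{Isothermic s-embeddings}

\begin{proof}[Proof of Theorem~\ref{th:planar}]
Let $w_1,\dots,w_4$ be the neighbors of a black vertex $b$ in cyclic order, and let $f_i$ be the face containing $w_i,b,w_{i+1}$. The segment from $p(b)$ to $p(w_i)$ bisects the angle $2\theta_i>0$ of the quadrilateral around $p(w_i)$, and $\sum\theta_i=\pi$. So the triangle $\Delta_i=p(b)p(w_i)p(w_{i+1})$ has the angle $\theta_i+\theta_{i+1}<\pi$ at $p(b)$. The four triangles are therefore non-degenerate and tile a polygon $D$ around $p(b)$.

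Extend $H$ to $D$, affinely on each $\Delta_i$. Its gradient on $\Delta_i$ is $d(f_i)$. The vectors $d(f_{i-1})$ and $d(f_i)$ are mirror images in $p(b)\vee p(w_i)$ and are not parallel to this line, so they differ. Hence the graphs of $H$ over $\Delta_{i-1}$ and $\Delta_i$ are not coplanar, and $m(w_{i-1}),m(w_i),m(w_{i+1})$ are not collinear. Thus $c$ is non-degenerate, and Theorem~\ref{th:main} gives (ii)$\Leftrightarrow$(iii).

\smallskip
(ii)$\Rightarrow$(i). The congruence $c$ is one of $c^\pm$. Let $\tilde c$ be the other one. For a point $x$ on a white sphere, consider the reflection in the vertical plane through $x$ and the center. It fixes the normal $n$ at $x$ and has determinant $-1$, so it anticommutes with $n\times{}$. It therefore exchanges the two lines on the sphere through $x$.

Taking $x=t(f)$ shows that $\tilde c(f)$ projects to the other tangent at $f$. Next take for $x$ the apex of $\tilde c(b)$. The lines $\tilde c(f),\tilde c(f')$ at an edge $(w,b)$ both pass through $x$. They are distinct, since they cross $\Pi(b)$ at $t(f)\ne t(f')$. So they are exchanged, and their projections are the two tangents to $u(w)$ from the projection of $x$. Hence the other tangents form an incircular net.

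\smallskip
(i)$\Rightarrow$(ii). Lift the second net using $-\chi$, and mark its data by a tilde. For $f=(w,b,w',b')$, the reflection in $p(w)\vee p(w')$ maps $d(f)$ to $\tilde d(f)$. By \eqref{eq:height}, $\tilde H(w')-\tilde H(w)=H(w')-H(w)$. So we may choose the constant in $\tilde H$ such that $c$ and $\tilde c$ have the same white spheres. Then $\tilde c(f)$ is the mirror image of $c(f)$ in the vertical plane through $m(w)$ and $m(w')$.

The apex $a(b)$ is not in this plane, because the triangles $\Delta_i$ are non-degenerate. If $\tilde a(b)=a(b)$, then $c(f)$ would contain both $a(b)$ and its mirror image. These are distinct points of equal height, which is impossible on an isotropic line. So the four spheres around $b$ have two distinct common points, and their centers lie in the plane
\[
|x-a(b)|^2=|x-\tilde a(b)|^2 .
\]
The points $p(w_i)$ are not collinear, so this plane is the graph of an affine function $\lambda$. As $\lambda=H$ on the boundary of $D$, the gradients of $\lambda$ and $H$ have the same mean over $D$. Thus $\nabla\lambda$ is a mean, with positive weights, of the unit vectors $d(f_i)$, which are not all equal. Hence $|\nabla\lambda|<1$, and the plane is spacelike.
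\end{proof}

\begin{remark}
The implication (ii)$\Rightarrow$(i) does not use embeddedness. In \cite[Corollary~9.3]{one} the converse is also stated for nets that need not be embedded. For those one has to assume that $a(b)-\tilde a(b)$ is timelike, which is exactly the condition for the plane above to be spacelike. It is not automatic. A generic inversion $x\mapsto(x-o)/|x-o|^2$ maps null congruences to null congruences \cite[Section~12.1]{one}. It divides $|a-\tilde a|^2$ by $|a-o|^2|\tilde a-o|^2$, and this factor is negative for suitable $o$.
\end{remark}

\end{document}
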